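\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumitem, hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\ut}{\mathfrak{ut}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\inj}{inj}
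\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Murphy's law for normal subgroups in the unipotent upper triangular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normal subgroups of $\UT_n(\FF_p)$ have a combinatorial classification, and polynomials in $p$ count them. This paper shows that over $\ZZ/p^k$ the same enumeration is as complicated as counting the solutions of an arbitrary system of equations. For every scheme $X$ of finite type over $\ZZ$ and all large $p$, the number $|X(\FF_p)|$ is a fixed polynomial expression, with coefficients rational in $p$, in the numbers of normal subgroups of given index in finitely many groups $\UT_n(\ZZ/p^k)$. In particular, these numbers need not be polynomial on residue classes. The same method shows that for large $n$, the normal zeta function of $\UT_n(\OOO)$ is not finitely uniform for any ring of integers $\OOO$ of sufficiently large degree.
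\end{abstract}

\section{Introduction}
\label{sec:intro}

For a commutative ring $R$, let $\UT_n(R)$ be the group of $n \times n$ unipotent upper triangular matrices over $R$, and let $\ut_n(R)$ be the Lie ring of strictly upper triangular matrices. Much of the work on these groups asks which of their features are combinatorial, in the sense of having one description that works for every residue field. The usual test is enumerative and goes back to Higman~\cite{Higman}: the objects in question should be counted by a polynomial in $p$, or at least by a function which is polynomial on residue classes (PORC).

This paper applies the test to normal subgroups. For a prime $p$, let
\[
N_{n,k,m}(p) = \big|\{\text{normal subgroups of index $p^m$ in $\UT_n(\ZZ/p^k)$}\}\big|.
\]
These are the rank sizes in the lattice of normal subgroups of $\UT_n(\ZZ/p^k)$.

The case $k = 1$ is well understood. Lev\v{c}uk~\cite{Levcuk} matches the normal subgroups of $\UT_n(\FF_p)$ with the ideals of $\ut_n(\FF_p)$, Gagnon~\cite{Gagnon} indexes them by $\FF_p^\times$-labeled tight splices and binary matroids, and Khodyunya~\cite{Khodyunya} evaluates the resulting sum. In Gagnon's bijection the order of a subgroup does not depend on the labels, which gives the following.

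\begin{introthm}[{see \cite[Section 4]{Gagnon}}]\label{introthm:A}
For all $n$ and $m$, the function $N_{n,1,m}(p)$ is a polynomial in $p-1$ with nonnegative integer coefficients.
\end{introthm}

Once $k$ is allowed to vary, the point count of every variety can be recovered from these numbers. Statements of this kind are called universality theorems or, following~\cite{Vakil}, Murphy's law.

\begin{introthm}\label{introthm:B}
Let $X$ be a scheme of finite type over $\ZZ$. There are triples $(n_i,k_i,m_i)$, $1 \le i \le r$, and a polynomial $\Phi$ in $r$ variables whose coefficients are rational functions of $p$, such that
\[
|X(\FF_p)| = \Phi\big(N_{n_1,k_1,m_1}(p), \ldots, N_{n_r,k_r,m_r}(p)\big)
\]
for all but finitely many primes $p$.
\end{introthm}

The right side counts \emph{all} normal subgroups of a given index. It is therefore not enough to exhibit a complicated family of normal subgroups, since its contribution might be cancelled by the others.

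Say that a function $f$ is \emph{finitely uniform} on a set of primes if there is a finite list of rational functions over $\QQ$ such that, at each $p$ in the set, $f(p)$ is the value of a member of the list. PORC functions are finitely uniform. Likewise, the normal zeta function of a finitely generated nilpotent group~\cite{GSS} is finitely uniform if its local factors come from a finite list of rational functions in $p$ and $p^{-s}$.

\begin{introthm}\label{introthm:C}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every sufficiently large $k$ there is an $m$ such that, for all sufficiently large $n$, the function $N_{n,k,m}$ is not finitely uniform. In particular it is not PORC.
\item For every sufficiently large $n$ there is a $d_0$ with the following property. If $\OOO$ is the ring of integers in any number field of degree at least $d_0$, then the normal zeta function of $\UT_n(\OOO)$ is not finitely uniform, even on the primes which split completely in $\OOO$.
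\end{enumerate}
\end{introthm}

By (i), there is no general indexing of the normal subgroups of $\UT_n(\ZZ/p^k)$ by $\FF_p^\times$-labeled combinatorial objects in which the unlabeled object determines the order. Part (ii) contrasts with the case $n = 3$, where the local factors depend only on how $p$ decomposes in $\OOO$~\cite{GSS, ScheinVoll1}; see~\cite{CSV} for other groups of class two. It gives a negative result on the question of Schein and Voll~\cite{ScheinVoll2} about the normal subgroup growth of unipotent group schemes under base extension.

The proof has three steps. First, the dependence of $N_{n,k,m}$ on $n$ determines much finer counts, which record the center of the quotient. Second, an extremal case of these finer counts is a problem about labeling the edges of a graph with vectors. Third, the dependence of this problem on the size of the graph determines the number of realizations of every matroid of rank three.

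The model for Theorem~\ref{introthm:B} is the theorem of Belkale and Brosnan on graph hypersurfaces~\cite{BelkaleBrosnan}. The plan of reducing to Mn\"ev's universality theorem~\cite{Mnev} by interpolation is theirs. Rossmann~\cite{Rossmann} uses their theorem to prove universality, modulo powers of the field size, for the class numbers of unipotent groups. For normal subgroups, the first failure of finite uniformity is due to du Sautoy~\cite{duSautoy}, in a group built from an elliptic curve. Recently du Sautoy and Lee announced a non-PORC count in the free nilpotent group of class eight on two generators~\cite{duSautoyLee}, and finite uniformity fails for that group as well~\cite{Nonuniform}. These results do not cover $\UT_n$, and they are not used below.

Section~\ref{sec:prelims} collects facts about functions of a prime, matroids, and power series. Section~\ref{sec:labelings} introduces the graph labelings and carries out the third step. Section~\ref{sec:ideals} carries out the first two steps in terms of Lie ideals, and Section~\ref{sec:normalsubgroups} deduces Theorems~\ref{introthm:B} and~\ref{introthm:C}.

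Several questions are not settled here. The proof needs large parameters, so it does not decide whether polynomiality already fails over $\ZZ/p^2$. It uses the index, so it says nothing about the sum $\sum_m N_{n,k,m}$. Finally, it does not show that one can take $d_0 = 1$ in Theorem~\ref{introthm:C}(ii).

\section{Preliminaries}
\label{sec:prelims}

This section sets up the ring in which all counts take place and proves three general facts about it.

\subsection{Functions of a prime}
\label{sec:functions}

Let $\FFF$ be the ring of $\QQ$-valued functions on the primes, where two functions are identified if they differ at only finitely many primes. The rational functions form a subfield $\KK = \QQ(p)$ of $\FFF$. A \emph{subalgebra} will always mean a $\KK$-subalgebra $\AAA \subseteq \FFF$. Call $\AAA$ \emph{universal} if it contains $p \mapsto |X(\FF_p)|$ for every scheme $X$ of finite type over $\ZZ$.

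The following piece of linear algebra is used throughout.
\begin{enumerate}[label=(E), ref=(E)]
\item\label{E} Suppose that $f(s) = \sum_{i=1}^r \kappa_i g_i(s)$ for all $s$ in a set $S$, where $\kappa_i \in \FFF$ and the functions $g_i \colon S \to \KK$ are linearly independent over $\KK$. If every $f(s)$ lies in $\AAA$, then so does every $\kappa_i$.
\end{enumerate}
For instance, comparing degrees in $p$ shows that the functions $n \mapsto n^i p^{zn}$, for integers $i, z \ge 0$, are linearly independent on every infinite set of positive integers.

For a partition $\lambda$ with conjugate $\lambda'$, let $A_\lambda = \bigoplus_i \ZZ/p^{\lambda_i}$ be the abelian group of \emph{type} $\lambda$, and put $y_j = y_j(\lambda) = p^{\lambda'_j}$. Write $\inj(\tau,\lambda)$ for the number of injective homomorphisms $A_\tau \to A_\lambda$. This depends on $\lambda$ only through $y_1, \ldots, y_{\tau_1}$, vanishes unless $\tau \subseteq \lambda$, and lies in $\KK$. The number $g_{\tau\kappa}$ of subgroups of $A_\tau$ with quotient of type $\kappa$ also lies in $\KK$~\cite[Chapter II]{Macdonald}, and
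\begin{equation}\label{eq:hom}
\prod_j y_j^{\tau'_j} = |\Hom(A_\tau, A_\lambda)| = \sum_{\kappa \subseteq \tau} g_{\tau\kappa} \inj(\kappa,\lambda), \qquad g_{\tau\tau} = 1.
\end{equation}

\subsection{Matroids of rank three}
\label{sec:matroids}

A \emph{simple matroid of rank three} $\MMM$ on $\{1, \ldots, g\}$ is a collection of at least two subsets, called \emph{blocks}, such that each block has at least two elements and each pair of elements lies in exactly one block. Let $R_\MMM(p)$ be the number of $g$-tuples of distinct lines in $\mathbb{P}^2(\FF_p)$ whose maximal concurrent subfamilies are indexed by the blocks of $\MMM$.

The next statement is a weak form of Mn\"ev's theorem~\cite{Mnev}; see also~\cite{BelkaleBrosnan}. Its proof is the classical construction of von Staudt.

\begin{prop}\label{prop:mnev}
A subalgebra which contains every $R_\MMM$ is universal.
\end{prop}
\begin{proof}
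After stratifying $X$ and introducing auxiliary variables, we may assume that $X$ is defined in variables $x_0, \ldots, x_r$ by $x_0 = 0$, $x_1 = 1$, and equations of the forms $x_i + x_j = x_l$ and $x_i x_j = x_l$. Consider tuples of points $A, B, C, (P_{ij})_{0 \le i,j \le r}$ of $\mathbb{P}^2(\FF_p)$, not necessarily distinct, such that:
\begin{itemize}
\item $A, B, P_{00}, P_{11}$ are in general position, and $C$ lies on $AB$ and $P_{00}P_{11}$;
\item $P_{ii}$ lies on $P_{00}P_{11}$ but not on $AB$, and $P_{ij}$ lies on $BP_{ii}$ and $AP_{jj}$;
\item $C, P_{0i}, P_{jl}$ are collinear for each equation $x_i + x_j = x_l$, and $P_{00}, P_{1i}, P_{jl}$ are collinear for each equation $x_i x_j = x_l$.
\end{itemize}
A unique projective transformation puts such a tuple in the form $A = (1:0:0)$, $B = (0:1:0)$, $C = (1:1:0)$, $P_{ij} = (x_i : x_j : 1)$ with $x \in X(\FF_p)$. Thus there are $|\mathrm{PGL}_3(\FF_p)|\,|X(\FF_p)|$ tuples. The conditions only involve the ranks of subsets of the tuple. Sorting by these ranks, deleting repeated points, and exchanging points with lines writes the same number as a sum of functions $R_\MMM$.
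\end{proof}

\subsection{Power series}
\label{sec:series}

Call a series in $\FFF[[T]]$ \emph{regular} if it is nonzero and its first nonzero coefficient lies in $\KK$. The first lemma is a version of Prony's method for recovering the terms of an exponential sum.

\begin{lem}\label{lem:prony}
Let $\alpha_1, \ldots, \alpha_r, \theta_1, \ldots, \theta_r \in \FFF[[T]]$, with every $\alpha_i$ and every $\theta_i - \theta_j$, $i \neq j$, regular. If $f_n = \sum_i \alpha_i \theta_i^n$ lies in $\AAA[[T]]$ for all $n \ge 0$, then every $\alpha_i$ and $\theta_i$ lies in $\AAA[[T]]$.
\end{lem}
\begin{proof}
Write $F(X) = \prod_i (X - \theta_i) = X^r + \sum_{j<r} c_j X^j$, so that $\sum_j c_j f_{n+j} = -f_{n+r}$ for $0 \le n < r$. This linear system has the regular determinant $\prod_i \alpha_i \prod_{i<j} (\theta_i - \theta_j)^2$. Therefore $F$ has coefficients in $\AAA[[T]]$.

Now use induction on $r$ to see that this forces $\theta_i \in \AAA[[T]]$; the case $r = 1$ is clear. The mean of the $\theta_i$ lies in $\AAA[[T]]$, and after subtracting it, $\theta_i = \frac{1}{r}\sum_j (\theta_i - \theta_j)$. Divide each $\theta_i$ by the largest power of $T$ which divides all the differences. The constant terms of the $\theta_i$ now lie in $\KK$ and are not all equal. Separating the roots with one chosen constant term from the rest gives $F = F_1F_2$, where $F_1$ and $F_2$ reduce modulo $T$ to coprime monic polynomials over $\KK$. By Hensel's lemma the reduced factorization lifts uniquely over $\AAA[[T]]$ and uniquely over $\FFF[[T]]$. Hence $F_1$ and $F_2$ have coefficients in $\AAA[[T]]$, and induction applies.

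Finally, the $\alpha_i$ solve a Vandermonde system with regular determinant.
\end{proof}

For $j \ge 0$, let
\[
E_j(x) = \sum_{a \ge 0} p^{\binom{a}{2} + (j+2)a}\, \frac{x^a}{a!}, \qquad\text{so that}\qquad E_j' = p^{j+2} E_{j+1}.
\]
A \emph{pattern} is a sequence $\bn = (n_1, n_2, \ldots)$ in $\ZZ[p]$ with finitely many nonzero terms. Given a pattern and a scalar $\pi$, put $n_0 = \pi - \sum_{j \ge 1} n_j$ and
\[
\Psi_{\pi,\bn}(x) = e^{-\pi x} \prod_{j \ge 0} E_j(x)^{n_j}.
\]

\begin{lem}\label{lem:independence}
For fixed $\pi \in \KK$, the series $x^i \Psi_{\pi,\bn} \in \KK[[x]]$, over all $i \ge 0$ and all patterns $\bn$, are linearly independent over $\KK$.
\end{lem}
\begin{proof}
Given a nontrivial relation, divide it by $e^{-\pi x}E_0^\pi$. Then specialize $p$ to a prime at which its coefficients are defined and nonzero and its patterns remain distinct. The result is a nontrivial Laurent polynomial relation between $x, E_0, E_1, \ldots$, and so an algebraic differential equation for $E_0$. By Maillet's theorem~\cite{Maillet}, if a complex power series $\sum c_a x^a$ satisfies such an equation, then $|c_a| \le C (a!)^{C}$ for some constant $C$. The coefficients of $E_0$ grow too quickly for this.
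\end{proof}

\section{Labelings}
\label{sec:labelings}

This section solves the combinatorial problem to which the ideals of Section~\ref{sec:ideals} will reduce. Fix $\varepsilon \in \{0,2\}$. Let $W = \FF_p^D$ with $D \ge 2$, and call the subspaces of $W$ of dimension one and two \emph{points} and \emph{lines}. Put $t = p^D$, so that there are $\pi = (t-1)/(p-1)$ points.

For $w \ge 4$, consider the graph with vertices $0, 1, \ldots, w$ and with an edge $(i,j)$ whenever $j \ge i+2$ and $(i,j) \neq (0,w)$. The vertices $1, \ldots, w-1$ are \emph{inner}. A \emph{labeling} consists of
\begin{enumerate}[label=(L\arabic*)]
\item a vector $u_{i,j} \in W$ for each edge $(i,j)$; and
\item a subspace $O_v \subseteq W$ for each inner vertex $v$. These are all zero, except that when $\varepsilon = 2$, the subspaces $O_1$ and $O_{w-1}$ are distinct points.
\end{enumerate}
For $u \in W$, write $u^{(v)}$ for the image of $u$ in the summand $v$ of $\bigoplus_{v=1}^{w-1} W/O_v$. The \emph{rows} of a labeling are the vectors
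\begin{equation}\label{eq:rows}
r_{i,j} = u_{i,j}^{(i)} - u_{i-1,j-1}^{(j-1)}, \qquad 1 \le i, \quad i+2 \le j \le w,
\end{equation}
and its \emph{cost} $s$ is the dimension of their span.

For fixed $p$, $w$, and $s$, the number of labelings of cost $s$ whose vectors and points span a given subspace of $W$ depends only on the dimension $r$ of that subspace. The number $\binom{D}{r}_p$ of such subspaces is a polynomial in $t$, so the number of labelings of cost $s$ is a polynomial $M_s(w;t)$. Its constant term $M_s(w;0)$ defines an element of $\FFF$.

\begin{thm}\label{thm:labelings}
Let $\AAA$ be a subalgebra. If for each $s$ there are infinitely many $w$ with $M_s(w;0) \in \AAA$, then $\AAA$ is universal.
\end{thm}

The proof separates a labeling into a bounded core and many simple vertices. Counting the ways to attach the simple vertices reveals the line arrangement in the core.

\subsection{Runs and defects}
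\label{sec:runs}

Fix a labeling. For an inner vertex $v$, let $U_v$ be the span of $O_v$ and the labels of the edges at $v$. Call $0$, $1$, $w-1$, and $w$ the \emph{anchors}, and let
\[
S = \{\text{anchors}\} \cup \{\text{inner vertices $v$ with $U_v \neq 0$}\}.
\]
An edge with a nonzero label has both ends in $S$. A \emph{run} is a maximal set of consecutive integers in $S$, and it is \emph{free} if it contains no anchor. A vertex which forms a run by itself is \emph{isolated}. If there are $f$ free runs, the \emph{defect} of the labeling is $\delta = s - f$.

For each edge at an inner vertex $v$, with label $u$, exactly one row has a term $\pm u^{(v)}$ coming from that edge. The label is \emph{pure at $v$} if the other label in this row is zero. Explicitly, $u_{v,j}$ is pure at $v$ when $u_{v-1,j-1} = 0$, and $u_{i,v}$ is pure at $v$ when $u_{i+1,v+1} = 0$. It follows that
\begin{equation}\label{eq:pure}
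\text{the label of an edge at an isolated vertex is pure at each of its inner ends.}
\end{equation}
Let $\Pi_v \subseteq U_v$ be the span of $O_v$ and the labels which are pure at $v$. Say that $v$ is \emph{heavy} if $\dim \Pi_v \ge 2$, and define
\[
\wt(v) = \dim(\Pi_v/O_v) + \begin{cases} 1/2 & \text{if $\Pi_v \neq U_v$,} \\ 0 & \text{otherwise.} \end{cases}
\]

\begin{ex}
Take $\varepsilon = 0$ and $w = 10$, and suppose that the only nonzero labels are $u_{3,6} = u_{4,7} = u$. The nonzero rows are $u^{(3)}$, $u^{(4)} - u^{(6)}$, and $-u^{(7)}$, so the cost is $3$. The free runs are $\{3,4\}$ and $\{6,7\}$, so the defect is $1$. The vertices $3, 4, 6, 7$ have weights $1, \frac12, \frac12, 1$.
\end{ex}

\begin{lem}\label{lem:defect}
Every labeling satisfies $s \ge \sum_v \wt(v)$. If it has $h$ heavy vertices, and $e$ vertices in $S$ are neither anchors nor isolated, then
\[
\delta \ge h + e/6.
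\]
\end{lem}
\begin{proof}
The span of the rows contains $\bigoplus_v \Pi_v/O_v$. The quotient by this subspace lies in $\bigoplus_v U_v/\Pi_v$, projects onto each summand, and has a basis of vectors with at most two nonzero components. Its dimension is thus at least half the number of nonzero summands, which proves the first claim.

Let $\wt^*(v)$ be $\wt(v) - 1$ if $v$ is heavy and $\wt(v)$ otherwise, so that $\delta - h \ge \sum_v \wt^*(v) - f$. Always $\wt^*(v) \ge 0$. If $v \in S$ is not an anchor, then $\wt^*(v) \ge 1/2$, and $\wt^*(v) \ge 1$ when $\Pi_v \neq 0$.

By~\eqref{eq:pure}, an isolated vertex has $\wt^*(v) \ge 1$. Next consider a free run $\{v, v+1\}$. If a nonzero label at $v$ is not pure at $v$, it has the form $u_{i,v}$ with $u_{i+1,v+1} \neq 0$. The latter label is pure at $v+1$, because $v+2 \notin S$. The values of $\wt^*$ on this run therefore sum to at least $3/2$. On a free run of length $l \ge 3$ they sum to at least $l/2$. So every free run of length $l \ge 2$ has sum at least $1 + l/6$, and the second claim follows.
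\end{proof}

\subsection{Particles and cores}
\label{sec:cores}

Lemma~\ref{lem:defect} gives $|S| \le 2s+4$. Assume from now on that $w \ge 2s+4$, so that $0$ and $w$ lie in different runs.

An isolated vertex $v$ with $\dim U_v = 1$ is a \emph{particle}, and all other vertices of $S$ are \emph{special}. For an inner special vertex $v$, let $G_v$ be the span of the labels on the edges joining $v$ to particles. By~\eqref{eq:pure}, $G_v \subseteq \Pi_v$. The \emph{core} of the labeling consists of
\begin{itemize}
\item the special vertices, in order and grouped into runs, but without their positions;
\item the labels of the edges between special vertices; and
\item the subspaces $O_v$ and $G_v$ for the inner special vertices.
\end{itemize}

Suppose that there are $a$ particles, and that the core has $\sigma$ vertices and $f_0$ free runs. By~\eqref{eq:pure}, the rows which involve an edge at a particle span the direct sum of the points $U_v$ at the particles and the images of the $G_v$ at the special vertices. The core determines all other rows. Hence
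\[
s = s_0 + a, \qquad f = f_0 + a, \qquad \delta = s_0 - f_0,
\]
where $s_0$ depends only on the core. The defect and the subspaces $U_v$ and $\Pi_v$ at special vertices also depend only on the core.

Every isolated special vertex is heavy, so Lemma~\ref{lem:defect} gives $\sigma \le 6\delta + 4$. Also $s_0 \le \delta + \sigma$ and $\dim G_v \le s_0 + 1$. Consequently,
\begin{equation}\label{eq:bounded}
\begin{array}{c}
\text{$\sigma$, $s_0$, and the dimension of the subspace of $W$ spanned by a core} \\
\text{are bounded in terms of $\delta$ alone.}
\end{array}
\end{equation}

A \emph{marking} of a core is a choice of a subspace $G'_v \subseteq G_v$ for each inner special vertex. For a nonempty set $Y$ of such vertices, let $d_Y = \dim \bigcap_{v \in Y} G'_v$, and define polynomials
\begin{equation}\label{eq:pattern}
n_Y = \sum_{Y' \supseteq Y} (-1)^{|Y'| - |Y|}\, \frac{p^{d_{Y'}} - 1}{p-1} \in \ZZ[p]
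\qquad\text{and}\qquad n_j = \sum_{|Y| = j} n_Y.
\end{equation}
Call $\bn = (n_1, n_2, \ldots)$ the pattern of the marked core. At the prime under consideration, $n_Y$ counts the points $P$ with $\{v \mid P \subseteq G'_v\} = Y$, and $n_j$ counts the points which lie in exactly $j$ of the $G'_v$. Let $\mu(G',G) = \prod_v \mu(G'_v, G_v)$, where $\mu$ is the M\"obius function of the lattice of subspaces.

Given a core and $a$ further isolated vertices, let $K_a$ be the number of ways to label the edges at these vertices so that each becomes a particle and the spans $G_v$ are as prescribed. An isolated vertex is joined to every other vertex of $S$, so $K_a$ does not depend on the positions of the vertices.

\begin{lem}\label{lem:particles}
For each core,
\[
\sum_{a \ge 0} K_a \frac{x^a}{a!} = \sum_{\text{markings $G'$}} \mu(G',G)\, \Psi_{\pi,\bn}(x).
\]
\end{lem}
\begin{proof}
By M\"obius inversion, it suffices to show that the generating function is $\Psi_{\pi,\bn}$ when the labels joining $v$ to the particles are only required to lie in $G'_v$. First assign a point to each of the $a$ vertices, and require the labels at that vertex to lie in its point, allowing them all to be zero. Edges between vertices with different points must have label zero. If $c$ vertices are assigned a point which lies in exactly $j$ of the $G'_v$, their edges can be labeled in $p^{\binom{c}{2} + (j+2)c}$ ways, where the $2$ accounts for the vertices $0$ and $w$. This count has exponential generating function $\prod_{j \ge 0} E_j^{n_j}$. A vertex whose labels all vanish has $\pi$ possible points, so excluding such vertices multiplies the series by $e^{-\pi x}$.
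\end{proof}

\begin{lem}\label{lem:expansion}
For $w \ge 2s+4$,
\begin{equation}\label{eq:binomial}
M_s(w;t) = \sum_{\ell = 0}^{s} c_{s,\ell}(t) \binom{w-s}{s-\ell},
\end{equation}
where the $c_{s,\ell}$ are polynomials in $t$ which do not depend on $w$. For each $\ell \ge 0$,
\begin{equation}\label{eq:expansion}
\sum_{s \ge \ell} c_{s,\ell}(t) \frac{x^{s-\ell}}{(s-\ell)!}
= \sum_{\substack{\text{marked cores} \\ \text{with $\delta \le \ell$}}} \frac{\mu(G',G)}{f_0!} \binom{s_0 - \sigma}{\ell - \delta} \Big(\frac{d}{dx}\Big)^{\ell - \delta} \big(x^{f_0} \Psi_{\pi,\bn}\big).
\end{equation}
\end{lem}
\begin{proof}
To build a labeling of cost $s$ from a core, put $a = s - s_0$ and $f = f_0 + a = s - \delta$. There are $\binom{f}{a}$ ways to interleave the particles with the free runs of the core. There are then $\binom{w - \sigma - a}{f}$ ways to divide the $w + 1 - \sigma - a$ vertices outside of $S$ into $f+1$ nonempty gaps. Thus
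\[
M_s(w;t) = \sum_{\text{cores with $s_0 \le s$}} \binom{w - \sigma - a}{s - \delta} \frac{(s-\delta)!}{f_0!\, a!}\, K_a.
\]
Since $w - \sigma - a = (w-s) + (s_0 - \sigma)$, Vandermonde's convolution gives~\eqref{eq:binomial} with
\[
c_{s,\ell} = \sum_{\substack{\text{cores with} \\ s_0 \le s,\; \delta \le \ell}} \binom{s_0 - \sigma}{\ell - \delta} \frac{(s-\delta)!}{f_0!\, a!}\, K_a.
\]
Each $c_{s,\ell}$ is a $\QQ$-linear combination of the $M_s(w;t)$, so it is a polynomial in $t$. The derivative of order $\ell - \delta$ of $x^{f_0 + a} = x^{s-\delta}$ is $(s-\delta)!\, x^{s-\ell}/(s-\ell)!$ for $s \ge \ell$ and is zero otherwise, so~\eqref{eq:expansion} follows from Lemma~\ref{lem:particles}.
\end{proof}

\subsection{Recovering a matroid}
\label{sec:recovering}

Fix a simple matroid $\MMM$ of rank three on $\{1, \ldots, g\}$, and let $\ell = 2 + 4 + \cdots + 2^g$. Define a pattern $\bn^*$ by
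\[
n^*_j = \begin{cases}
\varepsilon & \text{if $j = 1$,} \\
p + 1 - |\{\text{blocks containing $i$}\}| & \text{if $j = 2^i$ with $1 \le i \le g$,} \\
1 & \text{if $j = \sum_{i \in B} 2^i$ for a block $B$,} \\
0 & \text{otherwise.}
\end{cases}
\]
The \emph{mass} of a pattern is $\sum_j j n_j \in \ZZ[p]$. The mass of $\bn^*$ is $\ell(p+1) + \varepsilon$. By~\eqref{eq:pattern}, the pattern of a marked core has mass
\begin{equation}\label{eq:mass}
\sum_v \frac{p^{\dim G'_v} - 1}{p - 1}.
\end{equation}

\begin{lem}\label{lem:recover}
Suppose that the nonzero subspaces of a marking are $\ell$ lines, counted with repetition, and $\varepsilon$ distinct points. The pattern is $\bn^*$ if and only if the distinct lines have multiplicities $2, 4, \ldots, 2^g$, lie in a plane, realize $\MMM$ in this order, and avoid the $\varepsilon$ points.
\end{lem}
\begin{proof}
In~\eqref{eq:pattern}, $n_Y$ is monic of degree one if $Y$ is the set of all copies of one line. Otherwise $n_Y$ is constant, and so it is equal to the number of points that it counts. The coefficient of $p$ in $n_j$ is therefore the number of distinct lines of multiplicity $j$.

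If the pattern is $\bn^*$, it follows that the distinct lines are $\Lambda_1, \ldots, \Lambda_g$, with $\Lambda_i$ of multiplicity $2^i$. These multiplicities are even, so $n_1 = \varepsilon$ says that the lines avoid the $\varepsilon$ points. By the uniqueness of binary expansions, the remaining terms say that the maximal concurrent subfamilies are the blocks of $\MMM$. The lines thus meet in pairs and do not all pass through one point, so they lie in a plane. The converse is a direct computation from~\eqref{eq:pattern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labelings}]
By Proposition~\ref{prop:mnev} it suffices to show that $R_\MMM \in \AAA$. The hypothesis and~\eqref{eq:binomial} give $c_{s,\ell}(0) \in \AAA$ for all $s \ge \ell$.

Sort the marked cores in~\eqref{eq:expansion} by $\sigma$, $f_0$, $s_0$, the dimensions $\dim G_v$ and $d_Y$, and the dimension $r$ of their span. By~\eqref{eq:bounded}, these data range over a finite set which is independent of $p$ and $D$. The number of marked cores with given data is $\binom{D}{r}_p$ times a function of $p$. Moreover, since $E_j' = p^{j+2}E_{j+1}$, the derivative of $\Psi_{\pi,\bn}$ is a linear combination of series $\Psi_{\pi,\bn'}$ in which the mass of $\bn'$ exceeds that of $\bn$ by $0$ or $1$. Expanding all derivatives puts~\eqref{eq:expansion} in the form
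\[
\sum_{s \ge \ell} c_{s,\ell}(t) \frac{x^{s-\ell}}{(s-\ell)!} = \sum_{i,\bn} \kappa_{i,\bn}(t)\, x^i \Psi_{\pi,\bn}(x),
\]
where the index set is finite and independent of $p$, and for each $p$ the $\kappa_{i,\bn}$ are polynomials in $t$. The coefficient of each power of $x$ is a polynomial in $t$ on both sides. We may therefore set $t = 0$ and $\pi = 1/(1-p)$. By Lemma~\ref{lem:independence} and~\ref{E}, every $\kappa_{i,\bn}(0)$ lies in $\AAA$.

It remains to compute $\kappa_{\ell,\bn^*}$. Consider a marked core which contributes to it. Differentiation does not change the coefficient of $p$ in the mass, so by~\eqref{eq:mass} exactly $\ell$ of the $G'_v$ have dimension at least two. The corresponding vertices are heavy, and Lemma~\ref{lem:defect} gives
\[
\ell \le h \le h + e/6 \le \delta \le \ell.
\]
Hence $\delta = h = \ell$ and $e = 0$. No derivative is taken, so $\bn = \bn^*$, $f_0 = \ell$, and $s_0 = 2\ell$. The special vertices are thus the four anchors and $\ell$ isolated vertices, and the latter account for all of the heavy vertices. The weights of the special vertices sum to at most $s_0 = 2\ell$. It follows that $G'_v = G_v = U_v$ is a line at each isolated special vertex, and that $U_v = O_v$ for $v = 1$ and $v = w-1$. Comparing masses shows that $G'_v = G_v = O_v$ at these two vertices. In particular $\mu(G',G) = 1$, and Lemma~\ref{lem:recover} applies.

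Conversely, any lines and points as in Lemma~\ref{lem:recover} give marked cores of this kind. The label of each edge between special vertices may be chosen freely in the intersection of the subspaces $U_v$ at its inner ends. This gives $p^N$ choices, where $N$ depends only on $\MMM$ and $\varepsilon$. Let $c \in \ZZ[p]$ be the number of points on the union of the lines. Then
\[
\kappa_{\ell,\bn^*}(t) = \frac{p^N}{\prod_{i=1}^g (2^i)!} \cdot \frac{(t-1)(t-p)(t-p^2)}{|\mathrm{GL}_3(\FF_p)|} \cdot R_\MMM(p) \cdot \prod_{0 \le i < \varepsilon} (\pi - c - i),
\]
where the second factor counts the planes in $W$ and the last counts the choices of $O_1$ and $O_{w-1}$. At $t = 0$ the function $\pi = 1/(1-p)$ is not a polynomial, so $\kappa_{\ell,\bn^*}(0)$ is $R_\MMM$ times a nonzero element of $\KK$. Thus $R_\MMM \in \AAA$.
\end{proof}

\section{Lie ideals}
\label{sec:ideals}

Let $I_{n,k,m} \in \FFF$ be the number of ideals of index $p^m$ in $\ut_n(\ZZ/p^k)$. Let $I^{\oplus}_{n,d,m} \in \FFF$ be the number of ideals of index $p^m$ in the direct sum of $d$ copies of $\ut_n(\ZZ_p)$.

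\begin{thm}\label{thm:ideals}
A subalgebra $\AAA$ is universal if it satisfies either of the following.
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{hyp:a} There are infinitely many $k$ such that, for every $m$, $I_{n,k,m} \in \AAA$ for infinitely many $n$.
\item\label{hyp:b} There are infinitely many $n$ such that, for every $m$, $I^{\oplus}_{n,d,m} \in \AAA$ for infinitely many $d$.
\end{enumerate}
\end{thm}

Throughout this section, write $\fu = \ut_n(\ZZ_p)$ and $\fu' = [\fu,\fu]$. The matrix unit $e_{i,j}$ has \emph{height} $j - i$, and $\fu$ is generated by the elements $e_v = e_{v,v+1}$. For an ideal $\fn$ of a Lie ring $L$, let
\[
Z(\fn) = \{x \in L \mid [L,x] \subseteq \fn\}
\]
be the preimage of the center of $L/\fn$. Membership in $Z(\fn)$ can be tested on generators of $L$.

Let $\mathscr{K}_n$ be the set of ideals of $\fu$ which are contained in $\fu'$ with finite index. Each $\fk \in \mathscr{K}_n$ has three \emph{invariants}:
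\begin{align*}
\ind(\fk) &= \log_p |\fu : Z(\fk)|, \\
\tau(\fk) &= \text{the type of $(Z(\fk) \cap \fu')/\fk$, and} \\
\nu(\fk) &= \text{the type of $\fu/(Z(\fk) + \fu')$.}
\end{align*}
The proof of Theorem~\ref{thm:ideals} has two parts.
\begin{enumerate}
\item Proposition~\ref{prop:refine} shows that $\AAA$ contains the numbers of ideals in $\mathscr{K}_n$ with prescribed invariants.
\item Lemmas~\ref{lem:extremal}--\ref{lem:link} find values of the invariants for which these numbers determine the functions $M_s(w;0)$ of Theorem~\ref{thm:labelings}.
\end{enumerate}

\subsection{Ideals and centers}
\label{sec:centers}

The first lemma uses the double commutators from~\cite[Section 4.1]{Gagnon}.

\begin{lem}\label{lem:window}
Let $\fk \in \mathscr{K}_n$, and suppose that $e_{i,j} \notin \fk$ with $j - i \ge 3$. Then $p$ divides $x_{v,v+1}$ for all $x \in Z(\fk)$ and all $i \le v < j$.
\end{lem}
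\begin{proof}
We may enlarge the interval $[i,j]$ until it is maximal subject to $e_{i,j} \notin \fk$. For $x \in Z(\fk)$, the ideal $\fk$ contains
\begin{align*}
[e_{i+2,j}, [e_{i+1}, x]] &= \textstyle\sum_{r \le i} x_{r,i+1}\, e_{r,j}, \\
[e_{i,v}, [e_{v+1,j}, x]] &= -x_{v,v+1}\, e_{i,j} \qquad \text{for $i < v < j-1$, and} \\
[e_{i,j-2}, [e_{j-2}, x]] &= \textstyle\sum_{r \ge j} x_{j-1,r}\, e_{i,r}.
\end{align*}
By maximality, $x_{v,v+1} e_{i,j} \in \fk$ for all $i \le v < j$, so $x_{v,v+1}$ is not a unit.
\end{proof}

Say that $\fk \in \mathscr{K}_n$ has \emph{depth} $j$ if $\fu'/\fk$ has exponent $p^j$. In this case $p^j \fu \subseteq Z(\fk)$, so all parts of $\tau(\fk)$ and $\nu(\fk)$ are at most $j$.

\begin{lem}\label{lem:depth}
If $\fk \in \mathscr{K}_n$ has depth $j \ge 1$, then $\ind(\fk) \ge 2j$. In the case of equality, $\tau(\fk) = (j)$ and $\nu(\fk) = (j,j)$. For $n \ge 4$, the number of ideals of depth $j$ for which equality holds is
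\[
h_{n,j} = p^j + p^{j-1} + (n-4)\big(jp^j - (j-1)p^{j-1}\big).
\]
\end{lem}
\begin{proof}
Choose $x, x' \in \fu$ so that $[x,x']$ has order $p^j$ modulo $\fk$. If $\alpha x + \alpha' x' \in Z(\fk)$, bracketing with $x$ and $x'$ shows that $p^j$ divides $\alpha$ and $\alpha'$. Thus $\ind(\fk) \ge 2j$.

If equality holds, then $x$ and $x'$ span $\fu/Z(\fk) \cong (\ZZ/p^j)^2$, and $\fu'/\fk$ is generated by $[x,x']$. By Lemma~\ref{lem:window}, $\fk$ contains every matrix unit of height at least three. So $\fk$ is the kernel of a surjection $\fu' \to \ZZ/p^j$ which kills these units and sends $e_{v,v+2}$ to some $z_v$, and the types are as stated.

Such a surjection gives an alternating form on $\fu/\fu'$ with radical $Z(\fk)/\fu'$. Splitting off a hyperbolic plane shows that $\ind(\fk) = 2j$ exactly when all $4 \times 4$ Pfaffians vanish, that is, when $z_v z_{v'} = 0$ for $|v - v'| \ge 2$. Rescale so that the first unit in $(z_1, \ldots, z_{n-2})$ is $z_v = 1$. Then only $z_{v-1}$, $z_v$, and $z_{v+1}$ can be nonzero, subject to $p \mid z_{v-1}$ and $z_{v-1}z_{v+1} = 0$. There are $p^j$ solutions for $v = 1$, $p^{j-1}$ for $v = n-2$, and $jp^j - (j-1)p^{j-1}$ for each other $v$.
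\end{proof}

Now fix $k \in \{1, 2, \ldots, \infty\}$, with the convention $p^\infty = 0$, and let $\lambda$ range over partitions with parts at most $k$. Let $L$ be a Lie algebra over $\ZZ_p$ which is finitely generated as a module and satisfies $p^k L = 0$. A \emph{$\lambda$-pair} for $L$ is an ideal $J$ of finite index together with an additive map $\phi \colon J \to A_\lambda$ such that
\[
J = \{x \in L \mid [L,x] \subseteq \ker \phi\}.
\]
Equivalently, it is an ideal $\fn = \ker\phi$ of finite index together with an injection $Z(\fn)/\fn \to A_\lambda$. Define
\[
\zeta_L(T) = \sum_{\text{ideals $\fn$}} T^{\log_p |L:\fn|} \qquad\text{and}\qquad P_{L,\lambda}(T) = \sum_{\text{$\lambda$-pairs}} T^{\log_p |L:J|}.
\]

\begin{lem}\label{lem:pairs}
We have $P_{L_1 \oplus L_2,\lambda} = P_{L_1,\lambda} P_{L_2,\lambda}$. Also, there are regular series $c_\lambda \in T^{|\lambda|}\KK[[T]]$, depending on $k$ but not on $L$, such that
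\[
\zeta_L = \sum_\lambda c_\lambda P_{L,\lambda}.
\]
\end{lem}
\begin{proof}
For $L = L_1 \oplus L_2$, the set $[L, x_1 + x_2]$ lies in $\ker\phi$ if and only if both $[L_1,x_1]$ and $[L_2,x_2]$ do. Therefore the $\lambda$-pairs for $L$ are exactly the pairs $(J_1 \oplus J_2, \phi_1 + \phi_2)$, where $(J_i,\phi_i)$ is a $\lambda$-pair for $L_i$.

Let $\zeta_{L,\kappa}$ be the sum of $T^{\log_p|L:Z(\fn)|}$ over the ideals $\fn$ of finite index for which $Z(\fn)/\fn$ has type $\kappa$. Then
\[
\zeta_L = \sum_\kappa T^{|\kappa|}\zeta_{L,\kappa} \qquad\text{and}\qquad P_{L,\lambda} = \sum_{\kappa \subseteq \lambda} \inj(\kappa,\lambda)\, \zeta_{L,\kappa}.
\]
Inverting this triangular system over $\KK$ gives the formula, and the lowest term of $c_\lambda$ is $T^{|\lambda|}/\inj(\lambda,\lambda)$.
\end{proof}

Normalize the series for $L = \fu/p^k\fu$ by setting
\[
Q_{n,\lambda} = p^{-(n-1)|\lambda|}\, P_{\fu/p^k\fu,\,\lambda}.
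\]

\begin{lem}\label{lem:formula}
For $b \le k$, the coefficient of $T^b$ in $Q_{n,\lambda}$ is
\[
\sum_{\substack{\fk \in \mathscr{K}_n \\ \ind(\fk) = b}} \inj(\tau(\fk),\lambda) \prod_{j \ge 1} y_{k+1-j}^{-\nu(\fk)'_j},
\]
where the product is omitted if $k = \infty$.
\end{lem}
\begin{proof}
A $\lambda$-pair for $\fu/p^k\fu$ is a $\lambda$-pair $(J,\phi)$ for $\fu$ with $p^k\fu \subseteq \ker\phi$. It determines $\fk = \ker\phi \cap \fu'$, with $J = Z(\fk)$. Given $\fk$, write $J = (J \cap \fu') \oplus F$ with $F$ free of rank $n-1$. There are $\inj(\tau(\fk),\lambda)$ choices for $\phi$ on $J \cap \fu'$, and the only condition on $\phi|_F$ is that $\phi(p^k\fu) = 0$. This settles the case $k = \infty$.

For finite $k$, the depth $j$ of $\fk$ satisfies $2j \le b \le k$. Since $p^j\fu \subseteq J$, the component in $J \cap \fu'$ of an element of $p^k\fu$ lies in $p^{k-j}\fu' \subseteq \fk$. So $\phi|_F$ is an arbitrary homomorphism from $(J + \fu')/(p^k\fu + \fu') \cong \bigoplus_{i=1}^{n-1} \ZZ/p^{k - \nu_i}$ to $A_\lambda$, where $\nu = \nu(\fk)$. There are $p^{(n-1)|\lambda|}\prod_j y_{k+1-j}^{-\nu'_j}$ of these.
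\end{proof}

\subsection{Separating the centers}
\label{sec:separating}

\begin{prop}\label{prop:refine}
Let $\AAA$ be a subalgebra.
\begin{enumerate}[label=(\roman*)]
\item Under hypothesis~\ref{hyp:a}, $\AAA$ contains the number of $\fk \in \mathscr{K}_n$ with $\ind(\fk) = b$, $\tau(\fk) = \tau$, and $\nu(\fk) = \nu$, for all $b$, $\tau$, $\nu$ and all $n > 3b$.
\item Under hypothesis~\ref{hyp:b}, there are infinitely many $n$ such that $\AAA$ contains the number of $\fk \in \mathscr{K}_n$ with $\ind(\fk) = b$ and $\tau(\fk) = \tau$, for all $b$ and $\tau$.
\end{enumerate}
\end{prop}

The proof applies Lemma~\ref{lem:prony} to the expansion in Lemma~\ref{lem:pairs}. The next two lemmas verify its hypotheses.

\begin{lem}\label{lem:renewal}
Let $k$ be finite. For each $\lambda$ there are $\beta_\lambda, \theta_\lambda \in 1 + T\FFF[[T]]$ such that $Q_{n,\lambda}$ and $\beta_\lambda\theta_\lambda^n$ have the same coefficient of $T^b$ whenever $n > 3b$.
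\end{lem}
\begin{proof}
Fix $p$. Say that a $\lambda$-pair for $\ut_n(\ZZ/p^k)$ is \emph{cut} at $v$ if $e_v \in J$. This happens exactly when $\ker\phi$ contains every $e_{i,j} \neq e_v$ with $i \le v < j$. These elements span an ideal with quotient
\[
\ut_v(\ZZ/p^k) \oplus (\ZZ/p^k)e_v \oplus \ut_{n-v}(\ZZ/p^k).
\]
The middle summand has $p^{|\lambda|}$ pairs, each of weight $T^0$. Let $C_n$ be the part of $Q_{n,\lambda}$ coming from pairs with no cut, and put $C(x) = \sum_{n \ge 1} C_n x^n$. Splitting each pair at all of its cuts, as in the proof of Lemma~\ref{lem:pairs}, gives
\[
1 + \sum_{n \ge 1} Q_{n,\lambda}\, x^n = \frac{1}{1 - C(x)}.
\]

If a pair has no cut, then for each $v$ one of the brackets $[e_{v \pm 1}, e_v]$ lies outside $\ker\phi$. Since $e_{v \pm 1}$ commutes with $e_{v'}$ for $|v - v'| \ge 3$, none of $e_1, e_4, e_7, \ldots$ lies in the span of $J$ and the others. Therefore $\log_p|L:J| \ge (n-1)/3$. As $C_1 = 1$, it follows that $C(x) \equiv x \pmod T$, and that the coefficient of $T^b$ in $C(x)$ is a polynomial of degree at most $3b+1$.

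Solving one coefficient at a time gives a unique $\xi \in 1 + T\QQ[[T]]$ with $C(\xi) = 1$. Write $1 - C(x) = (\xi - x)B(x)$. Then $B \equiv 1 \pmod T$, and the coefficients of $T^b$ in $B$ and in $1/B$ have degree at most $3b$ in $x$. The same bound holds for
\[
\frac{1}{1 - C(x)} - \frac{1}{(\xi - x)B(\xi)} = \frac{B(x)^{-1} - B(\xi)^{-1}}{\xi - x}.
\]
Take $\theta_\lambda = 1/\xi$ and $\beta_\lambda = 1/(\xi B(\xi))$.
\end{proof}

\begin{lem}\label{lem:differences}
Let $\lambda \neq \kappa$ be partitions of the same size. For $n \ge 4$, the series $Q_{n,\lambda} - Q_{n,\kappa}$ is regular. If $k$ is finite, then $\theta_\lambda - \theta_\kappa$ is regular.
\end{lem}
\begin{proof}
When $k = \infty$, read each $y_{k+1-j}$ below as $1$. Let $j$ be minimal such that the pair $(y_j, y_{k+1-j})$ takes different values at $\lambda$ and $\kappa$. The partitions $\lambda'$ and $\kappa'$ have the same size, so they differ in at least two places. Hence $2j \le k$, and Lemma~\ref{lem:formula} computes all coefficients up to $T^{2j}$.

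Ideals of depth less than $j$ contribute equally to $Q_{n,\lambda}$ and $Q_{n,\kappa}$. By Lemma~\ref{lem:depth},
\[
Q_{n,\lambda} - Q_{n,\kappa} \equiv h_{n,j}\big(\omega(\lambda) - \omega(\kappa)\big) T^{2j} \pmod{T^{2j+1}},
\qquad \omega = \frac{y_1 \cdots y_{j-1}(y_j - 1)}{(y_k \cdots y_{k+1-j})^2}.
\]
For integers $a \ge c \ge 0$, the rational function $(p^a - 1)p^{-2c}$ determines both $a$ and $c$. Thus $\omega(\lambda) \neq \omega(\kappa)$ in $\KK$, which proves the first claim. For large $n$, Lemma~\ref{lem:renewal} gives $\theta_\lambda \equiv Q_{n+1,\lambda}/Q_{n,\lambda}$ modulo $T^{2j+1}$. So the lowest term of $\theta_\lambda - \theta_\kappa$ is $(h_{n+1,j} - h_{n,j})(\omega(\lambda) - \omega(\kappa))T^{2j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
For (i), choose $k \ge b$ as in~\ref{hyp:a}. By Lemmas~\ref{lem:pairs} and~\ref{lem:renewal}, for $n > 3m$,
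\[
I_{n,k,m} = \sum_{z = 0}^m p^{z(n-1)}\, [T^m] \sum_{|\lambda| = z} c_\lambda \beta_\lambda \theta_\lambda^n,
\]
where $[T^m]$ extracts a coefficient. Since $\theta_\lambda \equiv 1 \pmod T$, each extracted coefficient is given for all $n \ge 0$ by a polynomial in $n$ over $\FFF$. By~\ref{E}, these polynomials have coefficients in $\AAA$. This holds for every $m$, so
\[
\sum_{|\lambda| = z} c_\lambda \beta_\lambda \theta_\lambda^n \in \AAA[[T]] \qquad \text{for all $z, n \ge 0$.}
\]
Lemmas~\ref{lem:prony} and~\ref{lem:differences} now place $\theta_\lambda$ and $c_\lambda\beta_\lambda$, and hence $\beta_\lambda$, in $\AAA[[T]]$. Therefore $[T^b]Q_{n,\lambda} \in \AAA$ for all $\lambda$ and all $n > 3b$.

In Lemma~\ref{lem:formula}, the parts of $\tau$ and $\nu$ are at most $b/2 \le k/2$. For such $\tau$ and $\nu$, the functions $\lambda \mapsto \prod_j y_j^{\tau'_j} y_{k+1-j}^{-\nu'_j}$ are distinct characters of the monoid of partitions with parts at most $k$, under union. They are therefore linearly independent over $\KK$. By~\eqref{eq:hom}, so are the functions $\lambda \mapsto \inj(\tau,\lambda)\prod_j y_{k+1-j}^{-\nu'_j}$, and~\ref{E} gives (i).

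For (ii), take $k = \infty$ and choose $n \ge 4$ as in~\ref{hyp:b}. By Lemma~\ref{lem:pairs},
\[
I^{\oplus}_{n,d,m} = \sum_{z=0}^m p^{z(n-1)d}\, [T^m] \sum_{|\lambda| = z} c_\lambda Q_{n,\lambda}^d.
\]
The same argument, with $d$ in place of $n$, shows that $Q_{n,\lambda} \in \AAA[[T]]$. Lemma~\ref{lem:formula} and~\ref{E} then give (ii).
\end{proof}

\subsection{Extremal ideals and labelings}
\label{sec:extremal}

Suppose that $\fk \in \mathscr{K}_n$ has $\tau(\fk) = (1^r)$ and contains every matrix unit of height greater than $c$. Then
\begin{equation}\label{eq:slope}
p^{c+1-(j-i)} e_{i,j} \in \fk \qquad\text{whenever $2 \le j - i \le c$.}
\end{equation}
Indeed, descending induction on the height shows that $p^{c-(j-i)}e_{i,j}$ lies in $Z(\fk) \cap \fu'$, and multiplication by $p$ takes this group into $\fk$.

Fix $w \ge 4$, let $\fh = \ut_w(\ZZ_p)$ and $\fh' = [\fh,\fh]$, and define
\[
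\fh_c = \bigoplus_{1 \le i < j \le w} p^{\max(c - (j-i),\, 0)}\, \ZZ_p\, e_{i,j}.
\]
These are ideals, and $Z(\fh_{c+1}) = \fh_c$ for $c \le w-1$. Put $b_w = \log_p|\fh : \fh_{w-1}|$, and consider the $\FF_p$-vector spaces
\[
V^- = \fh_{w-2}/\fh_{w-1} \qquad\text{and}\qquad V = (\fh_{w-1} \cap \fh')/(\fh_w \cap \fh').
\]
The space $V^-$ has a coordinate for each position $(i,j) \neq (1,w)$, and $V$ has one for each position of height at least two. For $1 \le v < w$, the map $x \mapsto [e_v,x]$ induces $\ad_v \colon V^- \to V$, with
\begin{equation}\label{eq:ad}
(\ad_v x)_{i,j} = \begin{cases} x_{i+1,j} & \text{if $v = i$,} \\ -x_{i,j-1} & \text{if $v = j-1$,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

For a subspace $H \subseteq V$, let
\[
\rad(H) = \{x \in V^- \mid \text{$\ad_v x \in H$ for all $v$}\}.
\]
Define $\rad_1(H)$ and $\rad_{w-1}(H)$ in the same way, omitting the condition for $v = 1$ and $v = w-1$, respectively. Call $H$ \emph{nondegenerate} if $\rad(H) = 0$. The preimage $\fk_H$ of $H$ in $\fh_{w-1} \cap \fh'$ belongs to $\mathscr{K}_w$, and $Z(\fk_H)$ is the preimage of $\rad(H)$ in $\fh_{w-2}$.

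\begin{lem}\label{lem:extremal}
The ideals $\fk \in \mathscr{K}_w$ with $\ind(\fk) = b_w$ and $\tau(\fk) = (1^r)$ are exactly the $\fk_H$ with $H$ nondegenerate of codimension $r$. For each of them, $\nu(\fk)$ is the partition $\nu_w$ which has $w-1$ parts, all equal to $w-2$.
\end{lem}
\begin{proof}
For such an ideal, \eqref{eq:slope} with $c = w-1$ gives $\fk \supseteq \fh_w \cap \fh'$, and so $Z(\fk) \supseteq \fh_{w-1}$. Comparing indices gives $Z(\fk) = \fh_{w-1}$. Since $\fk \subseteq Z(\fk) \cap \fh'$, it follows that $\fk = \fk_H$ with $H$ nondegenerate. The remaining claims are immediate.
\end{proof}

For larger $n$, the invariant $\nu$ confines an ideal to a copy of $\fh$ inside of $\fu$, apart from one entry on either side.

\begin{lem}\label{lem:embedded}
For $n > w$, the number of $\fk \in \mathscr{K}_n$ with $\ind(\fk) = b_w$, $\tau(\fk) = (1^r)$, and $\nu(\fk) = \nu_w$ is
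\[
\sum_H \Big( (n-w-1)\, |\rad_1(H)|\, |\rad_{w-1}(H)| + |\rad_1(H)| + |\rad_{w-1}(H)| \Big),
\]
where $H$ ranges over the nondegenerate subspaces of codimension $r$ in $V$.
\end{lem}
\begin{proof}
Let $\fk$ be such an ideal, let $J = Z(\fk)$, and let $c$ be the greatest height of a matrix unit outside $\fk$. By~\eqref{eq:slope}, the depth of $\fk$ is at most $c-1$, so $c \ge w-1$. Hence some matrix unit of height $w-1$ lies outside $\fk$. Shift the indices $1, \ldots, n$ so that this unit is $e_{1,w}$, and identify $\fh$ with the span of the $e_{i,j}$ with $1 \le i < j \le w$. Call this copy of $\fh$ the \emph{window}.

By Lemma~\ref{lem:window}, the image of $J$ in $\fu/(\fu' + p\fu)$ lies in the span of the generators $e_v \notin \fh$. It has codimension $w-1$, so it equals this span. This has three consequences.
\begin{enumerate}[label=(W\arabic*), ref=(W\arabic*)]
\item\label{W1} We have $\fu = \fh + J$. Indeed, $\fh + J$ is a subalgebra of the nilpotent Lie algebra $\fu$ which maps onto $\fu/\fu'$.

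\item\label{W2} Every matrix unit outside $\fh$ of height at least three lies in $\fk$, again by Lemma~\ref{lem:window}. In particular, $\fk$ determines the window, and every matrix unit outside $\fh$ of height two lies in $J \cap \fu'$.

\item\label{W3} If $e_v$ and $e_{v+1}$ both lie outside $\fh$, then $e_{v,v+2} \in \fk$. To see this, take $x \in J$ with $x \equiv e_{v+1}$ modulo $\fu' + p\fu$. By~\ref{W2} and the inclusion $p(J \cap \fu') \subseteq \fk$, the element $[e_v,x] \in \fk$ is congruent to $e_{v,v+2}$ modulo $\fk$.
\end{enumerate}
By~\ref{W1}, we have $\fu/J \cong \fh/(J \cap \fh)$ and $\fu'/\fk \cong \fh'/(\fk \cap \fh)$, and $Z(\fk \cap \fh) = J \cap \fh$ in $\fh$. So $\fk \cap \fh \in \mathscr{K}_w$ has the same invariants as $\fk$, and by Lemma~\ref{lem:extremal} it is $\fk_H$ for a nondegenerate $H$ of codimension $r$. By~\ref{W2} and~\ref{W3}, $\fk$ is the kernel of a map $\fu' \to \fh'/\fk_H$ which extends the projection on $\fh'$, sends
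\[
e_{0,2} \longmapsto z \qquad\text{and}\qquad e_{w-1,w+1} \longmapsto z' \qquad\text{for some $z, z' \in V/H$,}
\]
and kills every other matrix unit outside $\fh$. For the first of the $n-w+1$ windows $z$ is absent, and for the last $z'$ is absent.

Conversely, choose a window, a nondegenerate $H$ of codimension $r$, and elements $z$ and $z'$, and let $\fk$ be the kernel of this map. The $\fh$-component of each element of $\fk$ lies in $\fh_{w-1}$, so $\fk$ is an ideal; let $J = Z(\fk)$. The first paragraph, applied to $\fk_H$, shows that $e_{1,w} \notin \fk$. Thus $\fk$ has the required invariants if and only if~\ref{W1} holds. All generators outside $\fh$ other than $e_0$ and $e_w$ lie in $J$, so~\ref{W1} holds if and only if $e_0$ and $e_w$, when they exist, lie in $\fh + J$.

For $x \in \fh$, the element $e_0 + x$ lies in $J$ when $[e_v, e_0 + x] \in \fk$ for all $v$. The conditions for $1 \le v < w$ say that $x \in \fh_{w-2}$, that its class in $V^-$ lies in $\rad_1(H)$, and that $\ad_1 x \equiv z$ modulo $H$. These imply the remaining conditions, since for $w \ge 4$ the entries $x_{1,2}$ and $x_{w-1,w}$ are then divisible by $p$. Hence $z$ is allowed exactly when it lies in the image of $\ad_1 \colon \rad_1(H) \to V/H$. This map has kernel $\rad(H) = 0$, so there are $|\rad_1(H)|$ choices for $z$. Symmetrically, there are $|\rad_{w-1}(H)|$ choices for $z'$.
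\end{proof}

Let $\rho_0(H) = 1$ and $\rho_2(H) = |\rad_1(H)|\,|\rad_{w-1}(H)|$, and put $\gamma_0 = 1$ and $\gamma_2 = p/(1-p)^2$.

\begin{lem}\label{lem:link}
For $\varepsilon \in \{0,2\}$ and every $r \ge 0$,
\[
\gamma_\varepsilon \sum_{\text{nondegenerate $H$}} \rho_\varepsilon(H) \inj\big((1^{\codim H}), (1^r)\big) = \sum_{s} M_s(w;0)\, p^{r(\dim V - s)}.
\]
\end{lem}
\begin{proof}
Count the tuples $(\psi, x_1, \ldots, x_D)$, with $\psi \colon V \to \FF_p^r$ linear and $x_l \in V^-$, such that $\psi(\ad_v x_l) = 0$ for all $(v,l)$. When $\varepsilon = 2$, omit the conditions for $(v,l) = (1,1)$ and $(w-1,2)$. Choosing $\psi$ first gives the count
\[
\sum_\psi \rho_\varepsilon(\ker\psi)\, (t/p^{\varepsilon})^{\dim \rad(\ker\psi)}, \qquad t = p^D.
\]

Now choose $x_1, \ldots, x_D$ first. Let $u_{i-1,j} \in W$ be the vector of their $(i,j)$-coordinates. When $\varepsilon = 2$, let $O_1$ and $O_{w-1}$ be the first and second coordinate axes of $W$. This is a labeling. By~\eqref{eq:ad}, the matrix whose columns are the vectors $\ad_v x_l$ that $\psi$ must kill has the vectors~\eqref{eq:rows} as its rows. Its rank is the cost $s$, which leaves $p^{r(\dim V - s)}$ choices for $\psi$.

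When $\varepsilon = 2$, multiply both counts by $\pi(\pi - 1)$ to account for all choices of $O_1$ and $O_{w-1}$. The result is an identity of polynomials in $t$, and the lemma is its value at $t = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Consider the sums $\sum_H \rho_\varepsilon(H)$ over the nondegenerate $H$ of each fixed codimension. Under~\ref{hyp:a}, take $\varepsilon = 2$. Subtracting the counts in Lemma~\ref{lem:embedded} for two consecutive large values of $n$, Proposition~\ref{prop:refine}(i) shows that these sums lie in $\AAA$ for every $w \ge 4$. Under~\ref{hyp:b}, take $\varepsilon = 0$. Lemma~\ref{lem:extremal} and Proposition~\ref{prop:refine}(ii) show that the sums lie in $\AAA$ for infinitely many $w$.

In either case, Lemma~\ref{lem:link} and~\ref{E} give $M_s(w;0) \in \AAA$ for these $w$ and all $s$. By Theorem~\ref{thm:labelings}, $\AAA$ is universal.
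\end{proof}

\section{Normal subgroups}
\label{sec:normalsubgroups}

Two standard correspondences transfer Theorem~\ref{thm:ideals} to groups. For $p \ge n$, the Lazard correspondence~\cite{Lazard} states that the exponential map is a bijection from $\ut_n(\ZZ/p^k)$ to $\UT_n(\ZZ/p^k)$ which matches ideals with normal subgroups. Therefore
\begin{equation}\label{eq:lazard}
N_{n,k,m} = I_{n,k,m} \qquad\text{in $\FFF$.}
\end{equation}
Next, let $\OOO$ be the ring of integers in a number field of degree $d$. By~\cite[Theorem 4.1]{GSS}, for all but finitely many $p$ the normal subgroups of index $p^m$ in $\UT_n(\OOO)$ are equinumerous with the ideals of index $p^m$ in the $\ZZ_p$-Lie algebra $\ut_n(\OOO \otimes \ZZ_p)$. When $p$ splits completely, $\OOO \otimes \ZZ_p \cong \ZZ_p^d$ and this number is $I^{\oplus}_{n,d,m}(p)$.

\begin{proof}[Proof of Theorem~\ref{introthm:B}]
By~\eqref{eq:lazard}, the subalgebra generated by the $N_{n,k,m}$ satisfies hypothesis~\ref{hyp:a} of Theorem~\ref{thm:ideals}. It is therefore universal.
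\end{proof}

Let $\mathcal{U}$ be the set of $f \in \FFF$ for which there is a number field $K$ such that $f$ is finitely uniform on the primes which split completely in $K$.

\begin{lem}\label{lem:uniform}
The set $\mathcal{U}$ is a subalgebra, and it is not universal.
\end{lem}
\begin{proof}
Passing to the compositum of two number fields shows that $\mathcal{U}$ is closed under sums and products. Let $X$ be an integral model of an elliptic curve over $\QQ$ without complex multiplication, and let $a_p = p + 1 - |X(\FF_p)|$. By Hasse's bound $|a_p| \le 2\sqrt{p}$, a rational function which agrees with $a_p$ at infinitely many primes is bounded at infinity. If $a_p$ belonged to $\mathcal{U}$, it would therefore take only finitely many values on the completely split primes of some number field. These primes have positive density by Chebotarev's theorem. This contradicts Serre's theorem~\cite[Section 8]{Serre} that for each integer $c$, the primes with $a_p = c$ have density zero.
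\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:C}]
By Lemma~\ref{lem:uniform}, both hypotheses of Theorem~\ref{thm:ideals} fail for $\AAA = \mathcal{U}$. The failure of~\ref{hyp:a} means that for all but finitely many $k$, there is an $m$ with $I_{n,k,m} \notin \mathcal{U}$ for all but finitely many $n$. With~\eqref{eq:lazard}, this gives (i).

The failure of~\ref{hyp:b} means that for all but finitely many $n$, there are $m$ and $d_0$ with $I^{\oplus}_{n,d,m} \notin \mathcal{U}$ for all $d \ge d_0$. If $\OOO$ has degree $d \ge d_0$, then the number of normal subgroups of index $p^m$ in $\UT_n(\OOO)$ is not finitely uniform on the completely split primes. This number is the coefficient of $p^{-ms}$ in the local factor at $p$, which gives (ii).
\end{proof}

\begin{rem}
By a theorem of du Sautoy and Grunewald~\cite{duSautoyGrunewald}, each $I^{\oplus}_{n,d,m}$ is a $\KK$-linear combination of point counts of schemes of finite type over $\ZZ$. With Theorem~\ref{thm:ideals}, this shows that the functions $I^{\oplus}_{n,d,m}$ and the point counts generate exactly the same subalgebra of $\FFF$.
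\end{rem}

\begin{thebibliography}{99}

\bibitem{BelkaleBrosnan} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003), 147--188.

\bibitem{CSV} A.~Carnevale, M.~M.~Schein, and C.~Voll, \emph{Generalized Igusa functions and ideal growth in nilpotent Lie rings}, Algebra Number Theory 18 (2024), 537--582.

\bibitem{duSautoy} M.~du Sautoy, \emph{A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups}, Israel J. Math. 126 (2001), 269--288.

\bibitem{duSautoyGrunewald} M.~du Sautoy and F.~Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. 152 (2000), 793--833.

\bibitem{duSautoyLee} M.~du Sautoy and S.~Lee, \emph{Non-PORC ideal counting in two-generator free nilpotent Lie rings}, arXiv:2611.37339.

\bibitem{Gagnon} L.~Gagnon, \emph{The combinatorics of normal subgroups in the unipotent upper triangular group}, Comb. Theory 1 (2021), no.~15; arXiv:2012.00108.

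\bibitem{GSS} F.~Grunewald, D.~Segal, and G.~C.~Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. 93 (1988), 185--223.

\bibitem{Higman} G.~Higman, \emph{Enumerating $p$-groups, I and II}, Proc. London Math. Soc. 10 (1960), 24--30 and 566--582.

\bibitem{Khodyunya} N.~D.~Khodyunya, \emph{Counting Lie ideals of niltriangular matrices}, arXiv:2609.09514.

\bibitem{Lazard} M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 101--190.

\bibitem{Levcuk} V.~M.~Lev\v{c}uk, \emph{Subgroups of the unitriangular group}, Math. USSR-Izv. 8 (1974), 1191--1208.

\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Maillet} E.~Maillet, \emph{Sur les s\'eries divergentes et les \'equations diff\'erentielles}, Ann. Sci. \'Ecole Norm. Sup. 20 (1903), 487--518.

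\bibitem{Mnev} N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{Nonuniform} \emph{Non-uniform ideal counting in two-generator free nilpotent Lie rings}, preprint, arXiv:2612.34698.

\bibitem{Rossmann} T.~Rossmann, \emph{On the enumeration of orbits of unipotent groups over finite fields}, arXiv:2208.04646.

\bibitem{ScheinVoll1} M.~M.~Schein and C.~Voll, \emph{Normal zeta functions of the Heisenberg groups over number rings I: the unramified case}, arXiv:1401.0173.

\bibitem{ScheinVoll2} M.~M.~Schein and C.~Voll, \emph{Normal zeta functions of the Heisenberg groups over number rings II: the non-split case}, arXiv:1401.0266.

\bibitem{Serre} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

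\bibitem{Vakil} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\end{thebibliography}

\end{document}
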